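\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.67cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\title{The Exact Quantum Advantage for\\ Gaussian Process Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gaussian Process Regression (GPR) on $m$ data points involves a matrix whose condition number grows linearly in $m$. Lowe, Kim and Bondesan proved this and deduced that three proposed quantum algorithms give no exponential speedup. We determine what \emph{any} quantum algorithm can achieve on data drawn from the GPR model with independent inputs. An algorithm making $q$ queries to the data has mean squared error at least that of ordinary GPR on $O(q^2)$ points. This excludes a superpolynomial speedup in time for efficiently computable bounded, dot product and polynomial kernels. For every bounded kernel, this prediction error is attained up to a constant factor. For continuous kernels on compact domains, computing the posterior mean to $\epsilon$ posterior standard deviations takes $\frac{\pi}{2}\sqrt{\rho m}/\epsilon$ queries, to leading order for large $m$ and small $\epsilon$. Here $\rho>0$ is the exponent of the learning curve, and the classical cost is $\Theta(m)$. For RBF and polynomial kernels in fixed dimension we give an algorithm with $\widetilde O(\sqrt m/\epsilon)$ gates that needs no knowledge of the input distribution. We also identify the undetermined constant in the condition number law and extend that law to unbounded kernels.
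\end{abstract}

\section{Introduction}

Gaussian Process Regression (GPR) \cite{RW} has long been a target for quantum linear algebra, because its main cost is the solution of a large linear system. Lowe, Kim and Bondesan \cite{LKB} recently found an obstruction. For a kernel with bounded diagonal, $m$ i.i.d.\ inputs and noise variance $\sigma^2$, the condition number of the system satisfies
\[
\kappa_{m,\sigma}\sim\frac{\lambda_1}{C+\sigma^2}\,m\qquad\text{almost surely.}\tag{1}
\]
Here $\lambda_1>0$ is the top eigenvalue of the kernel's integral operator and $C$ is a bounded random variable that they leave undetermined. The quantum GPR algorithms that they examine have runtimes polynomial in $\kappa_{m,\sigma}$, so none is exponentially fast.

A condition number limits particular algorithms, but it does not bound the complexity of the problem. Accordingly, \cite{LKB} leaves open whether other solvers, preconditioners or unbounded kernels could give an exponential advantage. The size of the best polynomial advantage is also left open.

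We answer both questions in the setting of \cite{LKB}, where the data have already been loaded. Every quantum algorithm is matched by classical GPR on a quadratically larger number of data points. On the other hand, the quantum cost at statistical precision is of order $\sqrt{\kappa_{m,\sigma}}$, far below the runtimes found in \cite{LKB}. Our main technical result is an asymptotic formula for this cost, including its constant.

\subsection{Overview of Gaussian Process Regression}

Let $(\chi,\mu)$ be a probability space and $k$ a measurable, symmetric, positive semi-definite kernel on $\chi$. The data are $D_i=(X_i,Y_i)$ for $i\le m$, with $Y_i=f(X_i)+\text{noise}$. The inputs $X_i$ are i.i.d.\ with law $\mu$, $f$ is a centred Gaussian process with covariance $k$, and the noise terms are independent $N(0,\sigma^2)$. We take $\sigma>0$ except in Theorem 5.

Given the first $n$ data points, $f(x)$ is Gaussian with mean and variance
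\[
\bar f_n(x)=\mathbf k_x^T(K_n+\sigma^2I)^{-1}\mathbf y,\qquad
v_n(x)=k(x,x)-\mathbf k_x^T(K_n+\sigma^2I)^{-1}\mathbf k_x,
\]
where $K_n=[k(X_i,X_j)]_{i,j\le n}$, $\mathbf k_x=[k(X_i,x)]_{i\le n}$ and $\mathbf y=[Y_i]_{i\le n}$. We fix a test point $x_*$, write $f_*=f(x_*)$, and omit the argument $x_*$. The \emph{learning curve} is $L(n)=\E v_n$.

Since $\bar f_m$ is a conditional expectation, any randomised estimate $\hat f$ computed from the data satisfies
\[
\E(\hat f-f_*)^2=\E(\hat f-\bar f_m)^2+L(m).\tag{2}
\]
We call $\hat f$ \emph{$\epsilon$-accurate} if $\E(\hat f-\bar f_m)^2\le\epsilon^2L(m)$. The computational error is then a fraction $\epsilon$ of the error bar that GPR reports. If much larger errors were acceptable, most of the data could typically be discarded.

\subsection{Quantum Algorithms for GPR}

The algorithms of Zhao et al.\ \cite{Zhao}, Chen et al.\ \cite{Chen} and Farooq et al.\ \cite{Farooq} invert the kernel matrix or a low-rank approximation to it. By \cite{LKB}, their runtime bounds scale as $m^4$, $m^2$ and $m^2$ respectively, up to logarithms.

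To treat all algorithms at once we count accesses to the data. A \emph{query} is a unitary
\[
\sum_{i=1}^m|i\rangle\langle i|\otimes U_i(D_i),\tag{3}
\]
where the $U_i$ are measurable maps into the unitaries of a finite-dimensional workspace. The algorithm chooses these maps and may change them from query to query. It applies arbitrary data-independent unitaries between queries and outputs a function of a final measurement. It may depend on $k,\mu,\sigma,m$ and $x_*$.

A call to a quantum random access memory (QRAM) holding the data is one query. Conversely, two QRAM calls implement (3), up to rounding. Our lower bounds therefore hold for QRAM calls, and our upper bounds hold within a factor of two. A coherent evaluation of an entry of $K_m$ costs $O(1)$ queries. Any preprocessing of the data must be paid for in queries, since otherwise the answer itself could be stored.

Let $Q_\epsilon(m)$ be the least number of queries made by an $\epsilon$-accurate quantum algorithm. Let $R_\epsilon(m)$ be the least number of data points read by an $\epsilon$-accurate classical randomised algorithm.

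\subsection{Previous Results on Query Complexity and Learning Curves}

Symmetry is known to limit quantum speedups in queries. For permutation-invariant functions, Chailloux \cite{Chailloux} proved a cubic limit, and Huang, Li, Ye and Zheng \cite{HLYZ} recently proved a quadratic one. Tang, Wright and Zhandry \cite{TWZ} proved a quadratic limit for state preparation oracles. The result of \cite{HLYZ} applies to decision versions of GPR, so the exponent two in our first theorem is to be expected. However, these general simulations do not give efficient classical algorithms, and they do not determine the cost of GPR.

Belovs \cite{Belovs} showed that distinguishing two i.i.d.\ data distributions takes a number of queries inversely proportional to their Hellinger distance. Our lower bounds start from his rotation argument. Our algorithms build on the mean estimator of Kothari and O'Donnell \cite{KO}. The factor $\pi$ in our formula has the same origin as in the $\pi$-corrected Heisenberg limit of G\'orecki et al.\ \cite{Gorecki}, and Lu and Lin \cite{LuLin} found an analogous constant for amplitude estimation. Gil-Fuster et al.\ \cite{GF} give query-optimal algorithms for evaluating a kernel model whose coefficients are already known. In our problem they are unknown.

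On the statistical side we use the equivalent kernel \cite{SW} and the lower bound of Opper and Vivarelli \cite{OV} on the learning curve. The same expression is a standard approximation to the learning curve \cite[Chapter 7]{RW}. We prove the versions that we need.

\section{Results}
\subsection{Main Theorems}

By Lemma 1 below, every kernel has a feature map $\Phi$ into a separable Hilbert space and a \emph{nugget} $\eta\ge0$ such that, almost surely,
\[
(K_m)_{ij}=\ip{\Phi(X_i)}{\Phi(X_j)}+\eta(X_i)\delta_{ij}.\tag{4}
\]
Suppose $\int k(x,x)\,d\mu<\infty$. Let $\lambda_j>0$ be the non-zero eigenvalues of the integral operator of $k$, and define its normalised eigenfunctions everywhere by $\phi_j(x)=\lambda_j^{-1}\int k(x,x')\phi_j(x')\,d\mu(x')$. Then $\Phi(x)=(\sqrt{\lambda_j}\phi_j(x))_j$ and $\eta(x)=k(x,x)-\sum_j\lambda_j\phi_j(x)^2$. Put
\[
\cE_x(t)=\eta(x)+\sum_j\frac{\lambda_j\phi_j(x)^2}{1+t\lambda_j},\qquad
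\cE=\cE_{x_*},\qquad \rho(t)=-\frac{t\,\cE'(t)}{\cE(t)}\in[0,1].
\]
Finally, let $\Gamma\in[1,\infty]$ be the least constant such that
\[
\int h^2\,d\mu\le\Gamma\int\frac{h(x)^2}{1+k(x,x)/\sigma^2}\,d\mu(x)\qquad\text{for all }h=\ip{a}{\Phi(\cdot)}.
\]
If $k(x,x)\le B$, then $\Gamma\le1+B/\sigma^2$. For kernels of finite rank, such as dot product and polynomial kernels, $\Gamma$ is finite by equivalence of norms in finite dimensions.

\begin{theorem}
Suppose $\int k(x,x)\,d\mu<\infty$. The output $\hat f$ of any quantum algorithm making $q\ge1$ queries satisfies
\[
\E(\hat f-f_*)^2\ge\cE(4q^2/\sigma^2).
\]
Moreover, with $n=\min\{m,\lceil4\Gamma q^2\rceil\}$,
\[
\E(\hat f-\bar f_m)^2\ge\E(\bar f_n-\bar f_m)^2 .
\]
\end{theorem}

The competing estimate $\bar f_n$ is ordinary GPR on the first $n$ data points. It requires no knowledge of $\mu$ or of the quantum algorithm. Computing it by Cholesky decomposition gives the following.

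\begin{corollary}
For all $m$ and $\epsilon$, $R_\epsilon(m)\le\lceil4\Gamma\max\{1,Q_\epsilon(m)\}^2\rceil$. A quantum algorithm running in time $T$ is matched in mean squared error by a classical algorithm using $O(\Gamma^2T^4)$ kernel evaluations and $O(\Gamma^3T^6)$ arithmetic operations.
\end{corollary}

Theorem 1 is not asymptotic, so the kernel, the dimension and $\mu$ may all depend on $m$. The same holds for its converse.

\begin{theorem}
Suppose $k(x,x)\le B$. For every $q\ge1$ there is a quantum algorithm making $q$ queries with
\[
\E(\hat f-f_*)^2\le C_0\,\cE\!\left(\frac{\min\{q^2,m\}}{B+\sigma^2}\right),
\]
where $C_0$ is an absolute constant. Hence the optimal prediction error with $q$ queries is $\Theta(L(\min\{q^2,m\}))$, with constants depending only on $B/\sigma^2$.
\end{theorem}

We now fix the kernel and let $m$ grow. Write $\cE_m=\cE(m/\sigma^2)$ and $\rho_m=\rho(m/\sigma^2)$.

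\begin{theorem}
Let $\chi$ be a compact metric space and $\mu$ a Borel probability measure of full support. Let $k$ be continuous with $k(x_*,x_*)>0$.
\begin{enumerate}
\item[(i)] $L(m)\sim\cE_m$, and $v_m/\cE_m\to1$ in $L_1$.
\item[(ii)] For each $\epsilon>0$, $Q_\epsilon(m)\le\big(\frac{\pi}{2\epsilon}\sqrt{\rho_m}+o(1)\big)\sqrt m$. The constant is optimal:
\[
\lim_{\epsilon\to0}\ \limsup_{m\to\infty}\left|\frac{\epsilon\,Q_\epsilon(m)}{\sqrt m}-\frac\pi2\sqrt{\rho_m}\right|=0 .
\]
\item[(iii)] If $\rho(t)\to\rho>0$, then for each $\epsilon>0$,
\[
Q_\epsilon(m)=\Theta(\sqrt m),\qquad R_\epsilon(m)\sim(1+\epsilon^2)^{-1/\rho}\,m .
\]
\item[(iv)] If $\rho(t)\to\rho>0$, then achieving $|\hat f-\bar f_m|\le\epsilon\sqrt{v_m}$ with probability $2/3$ takes at least $\big(\frac{\pi\sqrt\rho}{6\epsilon}-1\big)\sqrt m$ quantum queries for large $m$, and $\Omega(m)$ classical ones.
\end{enumerate}
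\end{theorem}

By (i), the variance needs no queries when $\mu$ is known, so the mean is the whole cost of the predictive distribution. Part (iv) covers algorithms with bounded-error guarantees. In particular, it covers every such algorithm that is correct on all data sets.

The algorithms in Theorems 2 and 3 use $\mu$, and we count only their queries. For kernels of low rank, both restrictions can be removed. Below, $\widetilde O$ hides powers of logarithms of $m$, $r$, $1/\epsilon$ and $1+B/\sigma^2$.

\begin{theorem}
Let $k(x,x')=\ip{\Phi(x)}{\Phi(x')}$ with $\Phi:\chi\to\mathbb R^r$. Let the inputs be arbitrary points with $k(X_i,X_i)\le B$, and let the labels follow the GPR model. For $0<\epsilon\le1/4$, there is a quantum algorithm making $\widetilde O(r^3\sqrt m/\epsilon)$ queries that outputs $\hat\theta\in\mathbb R^r$ and a matrix $\hat A$ such that, with probability at least $3/4$, for all $x$,
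\[
|\ip{\hat\theta}{\Phi(x)}-\bar f_m(x)|\le\epsilon\sqrt{v_m(x)},\qquad
|\ip{\Phi(x)}{\hat A^{-1}\Phi(x)}-v_m(x)|\le\epsilon\,v_m(x).
\]
Each query comes with $O(1)$ evaluations of $\Phi$ and $\widetilde O(\mathrm{poly}(r))$ further gates.
\end{theorem}

\begin{corollary}
Fix $\sigma$ and an RBF, dot product or polynomial kernel on $\mathbb R^d$. Suppose that inputs and test points lie in a ball about the origin of radius polylogarithmic in $m$. Then the mean and variance can be computed to the accuracy of Theorem 4, with probability $2/3$, using $\widetilde O(\sqrt m/\epsilon)$ gates and QRAM calls.
\end{corollary}

Gaussian inputs, as used in the numerical examples of \cite{LKB}, meet the radius condition with high probability. The dependence $\sqrt m/\epsilon$ is optimal up to logarithms for large $m$, by Theorem 3(iv) with $\mu$ a point mass.

Our last result completes the law (1). For a general kernel define $\lambda_1=\sup_{\|a\|=1}\int\ip{a}{\Phi}^2d\mu$, which may be infinite. Let $\kappa_{m,\sigma}$ be the condition number of $K_m+\sigma^2I$. We call the samples \emph{nested} if they are the initial segments of one i.i.d.\ sequence.

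\begin{theorem}
Let $k$ be any measurable positive semi-definite kernel that is not zero almost everywhere. Let $\sigma\ge0$ and $\eta_0=\operatorname{ess\,inf}\eta$.
\begin{enumerate}
\item[(i)] Whether or not the samples are nested, almost surely the smallest eigenvalue of $K_m$ tends to $\eta_0$ and $\liminf\kappa_{m,\sigma}/m\ge\lambda_1/(\eta_0+\sigma^2)$.
\item[(ii)] Suppose the samples are nested and $\eta_0+\sigma^2>0$. If $\int k(x,x)\,d\mu<\infty$, then $\kappa_{m,\sigma}/m\to\lambda_1/(\eta_0+\sigma^2)$ almost surely. Otherwise $\limsup\kappa_{m,\sigma}/m=\infty$ almost surely.
\end{enumerate}
\end{theorem}

This answers three questions raised in \cite{LKB}. Growth is at least linear for unbounded kernels. It is also at least linear without nested samples. Lastly, $C$ in (1) is the deterministic number $\eta_0$. It vanishes for continuous kernels on separable metric spaces, but need not vanish when $\lambda_1>0$: adding $\mathbf 1[x=x']$ to the RBF kernel gives $C=1$ for non-atomic $\mu$.

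\subsection{Examples}

The function $\cE$ is convex. By the monotone density theorem, if it is regularly varying with index $-\rho$, then $\rho(t)\to\rho$. Thus $\rho$ is the exponent of the learning curve.

For a kernel of finite rank on a compact domain, $t\cE(t)\to\sum_j\phi_j(x_*)^2$, so $\rho=1$.

For a stationary kernel on the $d$-dimensional torus with uniform inputs, $\cE(t)=\sum_{j\in\mathbb Z^d}\lambda_j/(1+t\lambda_j)$, which can be compared with an integral. The periodised RBF kernel has $\lambda_j\propto e^{-c|j|^2}$. This gives $\cE(t)\sim c'(\log t)^{d/2}/t$, so again $\rho=1$. The periodised Mat\'ern kernel of smoothness $\nu$ has $\lambda_j\sim c|j|^{-2\nu-d}$, which gives $\cE(t)\sim c't^{-2\nu/(2\nu+d)}$. In the sense of Theorem 3(ii),
\[
Q_\epsilon(m)\approx\frac{\pi}{2\epsilon}\sqrt m\quad\text{(finite rank, RBF)},\qquad
Q_\epsilon(m)\approx\frac{\pi}{2\epsilon}\sqrt{\frac{2\nu\,m}{2\nu+d}}\quad\text{(Mat\'ern)}.
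\]

\section{Discussion}

Table 1 compares our bounds with those of \cite{LKB}. Combining Theorems 3 and 5 shows how the condition number enters the true cost:
\[
Q_\epsilon(m)\approx\frac{\pi\sigma}{2\epsilon}\sqrt{\frac{\rho\,\kappa_{m,\sigma}}{\lambda_1}} .
\]

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Algorithm}&\textbf{Dependence on $m$}&\textbf{Source}\\\hline
Zhao et al.&$\widetilde O(m^4)$ time&\cite{LKB}\\
Chen et al.; Farooq et al.&$\widetilde O(m^2)$ time&\cite{LKB}\\\hline
Best classical algorithm&$\Theta(m)$ queries&Theorem 3\\
Best quantum algorithm&$\Theta(\sqrt m)$ queries&Theorem 3\\
Quantum, RBF or polynomial kernel&$\widetilde O(\sqrt m)$ time&Corollary 4.1\\\hline
\end{tabular}
\caption{Cost of GPR for a fixed kernel with $\rho>0$, with all precision parameters held fixed.}
\end{table}

Pauli-basis solvers and classical preconditioners are suggested in \cite{LKB} as possible ways around (1). Once the queries needed to build their inputs are counted, Theorem 1 applies to them. It also closes the route through dot product and polynomial kernels.

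The quadratic advantage presupposes that the data are already in QRAM, since loading them costs $\Omega(m)$ operations. Our complexity lower bounds do not cover sorted or otherwise dependent inputs, or noiseless data. For a kernel that is hard to evaluate classically, Corollary 1.1 says only that any superpolynomial advantage lies in the kernel evaluations. We do not know whether Theorem 2 holds for every kernel when $\mu$ is unknown.

\section{Methods}

For a function $g$ on $\chi$, $\|g\|$ is the $L_2(\mu)$ norm. A bar over a list of numbers denotes its average, and $\gamma$ is the standard normal density. To \emph{clip} a number to an interval is to replace it by the nearest point of that interval.

Intermediate measurements in our algorithms can be deferred. For fixed $m$, the real quantities that they store can be replaced by finitely valued approximations, arbitrarily close in $L_8$, at no cost in queries. We suppress this rounding.

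\subsection{Statement and Proof of Lemmas}

The first lemma is a form of Mercer's theorem on general domains; compare \cite{SS}.

\begin{lemma}
There are a measurable map $\Phi$ from $\chi$ to a separable Hilbert space and a measurable $\eta\ge0$ with the following properties. For every $x$, $k(x,x)=\|\Phi(x)\|^2+\eta(x)$, and $k(x,x')=\ip{\Phi(x)}{\Phi(x')}$ for almost every $x'$. If $\ip a{\Phi(\cdot)}=0$ almost everywhere, then $a=0$. If $k$ is continuous on a separable metric space, then $\eta=0$ on the support of $\mu$.
\end{lemma}

\begin{proof}
Let $H$ be the reproducing kernel Hilbert space of $k$. Its elements are measurable, being pointwise limits of combinations of the functions $k(x,\cdot)$. Let $d\mu'=d\mu/(1+k(x,x))$, and let $J:H\to L_2(\mu')$ be the natural map. By Bessel's inequality, every finite orthonormal family in $H$ satisfies $\sum_j\|Je_j\|^2\le\int k(x,x)\,d\mu'\le1$. So $J$ is bounded, and an orthonormal basis $(e_j)$ of $(\ker J)^\perp$ is at most countable.

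Put $\Phi(x)=(e_j(x))_j$. The function $r_x=k(x,\cdot)-\sum_je_j(x)e_j$ is the projection of $k(x,\cdot)$ onto $\ker J$, so it vanishes almost everywhere. Put $\eta(x)=r_x(x)=\|r_x\|_H^2$. The function $\ip a{\Phi(\cdot)}=\sum_ja_je_j$ lies in $\ker J$ only if $a=0$. If $k$ is continuous, then so is $r_x$, which therefore vanishes on the support of $\mu$.
\end{proof}

Fubini's theorem now gives (4). Comparing covariances given the inputs, we may realise the model as
\[
Y_i=f_w(X_i)+\sqrt{\sigma^2+\eta(X_i)}\,\xi_i,\qquad f_*=f_w(x_*)+\sqrt{\eta_*}\,\xi_*,\qquad f_w=\sum_jw_je_j ,
\]
where all $w_j,\xi_i,\xi_*$ are independent standard normals and $\eta_*=\eta(x_*)$. \emph{Given $w$, the data points are i.i.d.}

If the diagonal of $k$ is integrable, then $\Sigma=\int\Phi\Phi^Td\mu$ is injective and of trace class. Diagonalising it gives the eigenfunction form of $\Phi$ in Section 2.1. With $\Phi_*=\Phi(x_*)$, define
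\[
a_t=(I+t\Sigma)^{-1}\Phi_*,\qquad g_t(x)=t\ip{a_t}{\Phi(x)}.
\]
The function $g_t$ is the equivalent kernel. Since $\int g_t\Phi\,d\mu=\Phi_*-a_t$, we have
\[
\begin{gathered}
\cE(t)=\eta_*+\ip{a_t}{\Phi_*}=\eta_*+\|a_t\|^2+\|g_t\|^2/t,\qquad \|g_t\|^2=t\rho(t)\cE(t),\\
\E\Big(\int g_tf_w\,d\mu-f_*\Big)^2=\eta_*+\|a_t\|^2 .
\end{gathered}\tag{5}
\]

\begin{lemma}
If the diagonal of $k$ is integrable, then $\cE(n/\sigma^2)\le L(n)\le\cE(n/(\Gamma\sigma^2))$.
\end{lemma}

\begin{proof}
By (4) and the Woodbury identity, $v_n=\eta_*+\ip{\Phi_*}{A^{-1}\Phi_*}$, where $A=I+\sum_{i\le n}\Phi(X_i)\Phi(X_i)^T/(\sigma^2+\eta(X_i))$. Hence, for every vector $a$,
\[
v_n\ge\eta_*+2\ip a{\Phi_*}-\|a\|^2-\sigma^{-2}\sum_{i\le n}\ip a{\Phi(X_i)}^2.\tag{6}
\]
For $a=a_{n/\sigma^2}$, the right side has mean $\cE(n/\sigma^2)$.

For the upper bound let $S=\int\Phi\Phi^T/(\sigma^2+k(x,x))\,d\mu$, so that $S\succeq\Sigma/(\Gamma\sigma^2)$. Put $a=(I+nS)^{-1}\Phi_*$ and consider the estimate
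\[
\sum_{i\le n}\frac{\ip a{\Phi(X_i)}\,Y_i}{\sigma^2+k(X_i,X_i)} .
\]
Given $w$, its mean is $\ip w{\Phi_*-a}$. Its conditional variance has expectation at most $n\ip a{Sa}$. Its mean squared error is therefore at most
\[
\eta_*+\|a\|^2+n\ip a{Sa}=\eta_*+\ip{\Phi_*}{(I+nS)^{-1}\Phi_*}\le\cE(n/(\Gamma\sigma^2)).
\]
By (2), this bounds $L(n)$.
\end{proof}

The next lemma is a quantitative form of the rotation argument in \cite{Belovs}.

\begin{lemma}
Let $P$ be a law for one data point, and let $\zeta$ be a real function with mean $0$ and variance $1$ under $P$. Consider an algorithm making $q$ queries. Let $p_z(\alpha)$ be the probability of its outcome $z$ when the data are i.i.d.\ with law $(\cos\alpha+\zeta\sin\alpha)^2P$. Then $p_z$ is a trigonometric polynomial of degree at most $4q$, and
\[
\sum_z\Big(\sqrt{p_z(\alpha)}-\sqrt{p_z(0)}\Big)^2\le4q^2(2-2\cos\alpha).
\]
\end{lemma}

\begin{proof}
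Adjoin $m$ registers $L_2(P)$, on which the queries act as multiplication operators. Let $R_\alpha$ be the rotation by $\alpha$ in the plane spanned by $1$ and $\zeta$, extended by the identity. If every register starts in $R_\alpha1=\cos\alpha+\zeta\sin\alpha$, then outcome $z$ has probability $p_z(\alpha)$.

Change basis by $R_{-\alpha}^{\otimes m}$, which commutes with the algorithm's own unitaries and with its measurement $(\Pi_z)$. The initial state no longer depends on $\alpha$. The block $U_i$ of a query involves only data register $i$, so it becomes $R_{-\alpha}U_iR_\alpha$ with both rotations acting on that register.

Each query is now a trigonometric polynomial of degree $2$ in $\alpha$. Being block diagonal, it differs from its value at $\alpha=0$ by at most $2\|R_\alpha-I\|=2\sqrt{2-2\cos\alpha}$ in norm. The final state $\Psi(\alpha)$ therefore has degree at most $2q$, and $\|\Psi(\alpha)-\Psi(0)\|\le2q\sqrt{2-2\cos\alpha}$. Both claims follow from $p_z(\alpha)=\|\Pi_z\Psi(\alpha)\|^2$.
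\end{proof}

We next reduce the posterior mean to an average, using a standard pilot-and-correction construction.

\begin{lemma}
Assume the hypotheses of Theorem 3. Let $t=m/\sigma^2$, $g=g_t$, $p=\lceil m^{1/4}\rceil$ and $n=m-p$. Define
\[
f^\circ=\int gf_w\,d\mu+\frac\sigma m\sum_{i\le m}g(X_i)\xi_i,\qquad
\tilde f=\int g\bar f_p\,d\mu+\frac1n\sum_{i>p}g(X_i)\big(Y_i-\bar f_p(X_i)\big).
\]
Then $\|g\|_\infty^2=o(m^2\cE_m)$ and $b_m:=\sup_x\E v_p(x)\to0$. Both $\E(f^\circ-\bar f_m)^2$ and $\E(\tilde f-\bar f_m)^2$ are $o(\cE_m)$, and Theorem 3(i) holds.
\end{lemma}

\begin{proof}
Here $\eta\equiv0$ and $\Phi$ is continuous. Since $\Sigma$ is injective, the continuous functions $x\mapsto\cE_x(t)$ decrease to $0$ as $t\to\infty$. By Dini's theorem, $\delta(t):=\sup_x\cE_x(t)\to0$. The Cauchy--Schwarz inequality gives
\[
\ip{a_t}{\Phi(x)}^2\le\cE_m\,\delta(t),\tag{7}
\]
which is the bound on $\|g\|_\infty$. Lemma 2, applied at each $x$, gives $b_m\le\delta(p/(\Gamma\sigma^2))\to0$.

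Let $h=f_w-\bar f_p$. Then $\tilde f-f^\circ$ is the sum of
\[
\frac1n\sum_{i>p}(gh)(X_i)-\int gh\,d\mu\qquad\text{and}\qquad
\frac\sigma n\sum_{i>p}g(X_i)\xi_i-\frac\sigma m\sum_{i\le m}g(X_i)\xi_i .
\]
The function $h$ is independent of $(X_i)_{i>p}$, so the first term has second moment at most $b_m\|g\|^2/n$. The second has second moment $\sigma^2\|g\|^2(1/n-1/m)$. By (5), both are $o(\cE_m)$, and $\E(f^\circ-f_*)^2=\cE_m$. Therefore
\[
\cE_m\le L(m)\le\E(\tilde f-f_*)^2=(1+o(1))\cE_m .
\]
Now (2) gives $\E(\tilde f-\bar f_m)^2=o(\cE_m)$, and the same follows for $f^\circ$.

Finally, let $V$ be the right side of (6) for $m$ points and $a=a_t$. Then $\E V=\cE_m$ and $\E|v_m-V|=L(m)-\cE_m=o(\cE_m)$. By (7), $\operatorname{Var}V\le m\sigma^{-4}\int\ip{a_t}\Phi^4d\mu\le\sigma^{-2}\delta(t)\cE_m^2$. So $v_m/\cE_m\to1$ in $L_1$.
\end{proof}

The sharp lower bound rests on the following fact. With $c\sqrt m$ queries, the output depends on a normalised sum of the data only through frequencies up to $2c$, in the limit of large $m$. We use two classical results.
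\begin{itemize}
\item If $|b|\le1$ on $\mathbb R$ and the Fourier transform of $b$ is supported in $[-a,a]$, then $b$ extends to an entire function with $|b(u+\ii y)|\le e^{a|y|}$. This follows from the Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems; see \cite{Boas}.
\item A non-negative trigonometric polynomial $\sum_{|l|\le N}c_le^{\ii lx}$ satisfies $|c_1|\le c_0\cos\frac\pi{N+2}$ \cite{Fejer}.
\end{itemize}

\begin{lemma}
Let $m\to\infty$ along a sequence. For each $m$ let the data be i.i.d.\ with any law, and let $\zeta=\zeta_m$ have mean $0$, variance $1$ and $\E\zeta^4=o(m)$. Put $T=m^{-1/2}\sum_i\zeta(D_i)$. If $\hat T$ is the output of an algorithm making at most $c\sqrt m$ queries, then
\[
\liminf\E(\hat T-T)^2\ge e(c),\qquad
\limsup\Pr(|\hat T-T|\le r)\le\frac{(4c+\sqrt{2\pi})\,r}\pi .
\]
Here $e$ is a universal function with $c^2e(c)\to\pi^2/4$ as $c\to\infty$.
\end{lemma}

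\begin{proof}
We may assume that $\hat T$ is tight. For the first claim, pass to a subsequence attaining the lower limit, which we may take to be finite. For the second, clip $\hat T$ to $[-M,M]$, which lowers the probability by at most $\Pr(|T|>M)\le M^{-2}$. Along a further subsequence, $(\hat T,T)$ converges in law to some $(\hat T_\infty,T_\infty)$. By Lyapunov's theorem, $T_\infty\sim N(0,1)$. Put $\Delta=\hat T_\infty-T_\infty$ and $\psi(s)=\E e^{\ii s\Delta}$. We claim that
\[
|\psi(s)|\le e^{-(|s|-2c)^2/2}\qquad\text{for }|s|\ge2c.\tag{8}
\]

Fix $s\ge2c$ and let $b(u)=\E[e^{\ii s\hat T_\infty}\mid T_\infty=u]$. For real $\theta$ put $\alpha=\theta/(2\sqrt m)$ and
\[
\Lambda_m=\prod_i(\cos\alpha+\zeta(D_i)\sin\alpha)^2,\qquad F_m(\theta)=\E[e^{\ii s\hat T}\Lambda_m].
\]
The fourth moment condition gives $\max_i|\zeta(D_i)|/\sqrt m\to0$ and $m^{-1}\sum_i\zeta(D_i)^2\to1$ in probability. Taylor expansion then gives $\log\Lambda_m=\theta T-\theta^2/2+o_P(1)$. The variables $\Lambda_m$ are non-negative, and both they and their limit in law have mean $1$. They are therefore uniformly integrable, so
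\[
F_m(\theta)\to\int b(u)e^{\theta u-\theta^2/2}\gamma(u)\,du=(b*\gamma)(\theta).
\]
By Lemma 3, the frequencies of $F_m$ lie in $[-2c,2c]$. Since $|F_m|\le1$, the convergence also holds in the sense of tempered distributions. So the Fourier transform of $b*\gamma$ is supported in $[-2c,2c]$. The transform of $\gamma$ is smooth and has no zeros, so the same is true of $b$. Hence $|b(u+\ii y)|\le e^{2c|y|}$.

In $\psi(s)=\int b(u)e^{-\ii su}\gamma(u)\,du$, shift the contour to $u-\ii y$ with $y=s-2c$. This gives $|\psi(s)|\le e^{2cy-sy+y^2/2}$, which is (8). Negative $s$ follows by conjugation.

By (8), $\int|\psi|\le4c+\sqrt{2\pi}$. So $\Delta$ has a density bounded by $(4c+\sqrt{2\pi})/(2\pi)$, which proves the second claim.

For the first claim, let $N=\lceil2c+\sqrt c\rceil$ and $\tau=2\sum_{l>N}e^{-(l-2c)^2/2}=O(e^{-c/2})$. The series $\sum_{l\in\mathbb Z}\psi(l)e^{-\ii lx}$ is $2\pi$ times the density of $\Delta$ modulo $2\pi$. Thus $\tau+\sum_{|l|\le N}\psi(l)e^{-\ii lx}\ge0$, and Fej\'er's inequality gives $|\psi(1)|\le(1+\tau)\cos\frac\pi{N+2}$. Therefore
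\[
\liminf\E(\hat T-T)^2\ge\E\Delta^2\ge2-2\operatorname{Re}\psi(1)\ge2-2\cos\frac\pi{N+2}-2\tau=:e(c).\qedhere
\]
\end{proof}

For the upper bounds we use \cite[Theorem 1.1]{KO}. Given query access to numbers $Z_1,\dots,Z_n$, it estimates $\bar Z$ to within their standard deviation divided by $N$, using $O(N\log(1/\beta))$ queries, with failure probability $\beta$. No bound on the numbers is needed in advance. The next lemma converts this into a moment bound. It repeats coarse estimates more often than fine ones, as in robust phase estimation \cite{KLY}.

\begin{lemma}
Let $Z_i=g(X_i)N_i$, for $n$ indices $i$, be accessible by queries. Suppose that, given the inputs, each $N_i$ is a centred Gaussian of variance at most $B+\sigma^2$. Let $G\ge\max\{\|g\|,\|g\|_\infty/\sqrt n\}$. For every $q\ge1$, some algorithm making $q$ queries outputs $\hat Z$ with
\[
\big(\E|\hat Z-\bar Z|^3\big)^{1/3}\le C_1\sqrt{B+\sigma^2}\,G/q,
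\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\hat s^2=\overline{Z^2}$ and $s^2=7(B+\sigma^2)G^2$. The quantity $\sum_ig(X_i)^2/(nG^2)$ is a sum of independent $[0,1]$-valued variables and has mean at most $1$. Its fourth moment is therefore at most $15$, the number of partitions of a four-element set. Minkowski's inequality, applied given the inputs, yields $\E\hat s^8\le105\cdot15\,(B+\sigma^2)^4G^8\le s^8$.

Fix an integer $N\ge1$. Let $J=\lceil2\log_2N\rceil$ and $r_j=2^js/N$. For $0\le j\le J$, use \cite{KO} to obtain an estimate $u_j$ of $\bar Z$ with error at most $2^{j/2}\hat s/N$ and failure probability $16^{-j-1}$. The total cost is $O\big(\sum_j(j+1)\lceil N2^{-j/2}\rceil\big)=O(N)$. Say that level $j$ fails if $|u_j-\bar Z|>r_j$. By Markov's inequality for $\hat s^8$, this has probability at most $2\cdot16^{-j}$.

Set $c_{J+1}=0$. For $j=J,\dots,0$, let $c_j$ be $u_j$ clipped to $[c_{j+1}-3r_j,\,c_{j+1}+3r_j]$. Output $c_0$. We always have $|c_0-c_j|\le3r_j$.

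Suppose $|\bar Z|\le r_{J+1}$. By induction, $c_j=u_j$ at every level above the highest failure. So the error is at most $4r_0$ if no level fails, and at most $4r_{j+1}$ if $j$ is the highest failure. If instead $|\bar Z|>r_{J+1}\ge sN$, the error is at most $4|\bar Z|\le4\hat s$. Hence
\[
\E|c_0-\bar Z|^3\le64\Big(r_0^3+\sum_{j\ge0}2\cdot16^{-j}r_{j+1}^3+\frac{s^8}{(sN)^5}\Big)=O(s^3/N^3).
\]
Take $N$ proportional to $q$. If $q$ is too small to allow $N=1$, output $0$.
\end{proof}

The last lemma attains the constant in Lemma 5. It combines the unitary of \cite{KO} with phase estimation using the optimal cosine window \cite{BDM}.

\begin{lemma}
Fix $c,R>0$ and a sequence $\delta_n\to0$. There are algorithms making $(c+o(1))\sqrt n$ queries to $z\in\mathbb R^n$, with output $\hat W\in[-R,R]$, such that
\[
\E(\hat W-\sqrt n\,\bar z)^2\le\frac{\pi^2}{4c^2}+o(1)
\]
uniformly over all $z$ with $\sqrt n|\bar z|\le R$, $|\overline{z^2}-1|\le\delta_n$ and $\max_j|z_j|\le\delta_n\sqrt n$.
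\end{lemma}

\begin{proof}
We may assume $M:=\delta_n\sqrt n\to\infty$. Give $\mathbb C^n$ the norm $\|v\|^2=n^{-1}\sum_j|v_j|^2$. Let $\mathcal U$ multiply coordinate $j$ by $(1+\ii z_j)/(1-\ii z_j)$ and then reflect about the uniform vector. Applying $\mathcal U$, $\mathcal U^{-1}$ or $I$ according to a control register costs one query.

Put $\tau=\bar z/2$, $\omega=(1+\ii\tau)/(1-\ii\tau)$ and $v_j=(1-\ii z_j)(1-\tau z_j)$. Using the identity $1+\ii z_j+\omega(1-\ii z_j)=2(1+\tau z_j)/(1-\ii\tau)$, we find
\[
(\mathcal Uv-\omega v)_j=2\big(1+2\ii\tau-2\tau^2-\ii\tau\overline{z^2}\big)-\frac{2(1-\tau^2z_j^2)}{1-\ii\tau}.
\]
This vector has norm $O(|\tau|\delta_n+\tau^2M)=o(n^{-1/2})$. Also $\omega=e^{\ii\bar z}+O(n^{-3/2})$. The vector $v$ is within $O(|\tau|M)=o(1)$ of $(1-\ii z_j)_j$, whose normalisation we call $u$. With $N=\lceil c\sqrt n\rceil$, it follows that
\[
\|\mathcal U^lu-e^{\ii l\bar z}u\|=o(1)\qquad\text{uniformly for }|l|\le N.\tag{9}
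\]

To prepare $u$, start from the uniform superposition and use one query to attach a flag with amplitude $(1-\ii z_j)/(2M)$. The flagged component is proportional to $u$ and has norm $(1+o(1))/(\sqrt2M)$. So $\lfloor\pi\sqrt2M/4\rfloor$ rounds of amplitude amplification \cite{BHMT} prepare $u$ with error $o(1)$. This takes $o(\sqrt n)$ queries.

Prepare a control state $\sum_{|l|\le N}c_l|l\rangle$ with $c_l=(N+1)^{-1/2}\cos\frac{\pi l}{2N+2}$, in a register of dimension at least $2N+2$. Apply $\mathcal U^l$ controlled on $l$, using $N$ queries. Measure the control in the Fourier basis to obtain an angle $\vartheta\in(-\pi,\pi]$. By (9), the law of $\vartheta$ is within $o(1)$ in total variation of its law for an exact eigenvector with eigenvalue $e^{\ii\bar z}$. Under that law,
\[
\E[2-2\cos(\vartheta-\bar z)]=2-2\sum_lc_lc_{l+1}=2-2\cos\frac\pi{2N+2}\le\frac{\pi^2}{4c^2n}.
\]

Let $\hat W$ be $\sqrt n\,\vartheta$ clipped to $[-R,R]$. For large $n$, $|\hat W/\sqrt n-\bar z|$ is at most $2R/\sqrt n$ and at most the distance from $\vartheta$ to $\bar z$ on the circle. Its square is therefore at most $(1+o(1))(2-2\cos(\vartheta-\bar z))$. The total variation error adds at most $4R^2\cdot o(1)$ to the mean squared error.
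\end{proof}

\subsection{Proof of Theorems}

\begin{proof}[Proof of Theorem 1]
We follow the proof of the van Trees inequality \cite{GL}, using Lemma 3 to bound the Fisher information. Since $\xi_*$ is independent of everything else, $\E(\hat f-f_*)^2=\eta_*+\E(\hat f-f_w(x_*))^2$. We may therefore assume $\Phi_*\ne0$.

Let $t=4q^2/\sigma^2$, $a=a_t/\|a_t\|$ and $h=\ip a{\Phi(\cdot)}$. Write $f_w=f'+\theta h$, where $\theta=\ip wa\sim N(0,1)$ is independent of $f'$, and condition on $f'$. Given $\theta$, the data are i.i.d.\ with some law $P_\theta$. These laws are mutually absolutely continuous, and
\[
\cos\alpha:=\int\sqrt{dP_\theta\,dP_{\theta'}}=\int\exp\Big(-\frac{(\theta-\theta')^2h^2}{8(\sigma^2+\eta)}\Big)d\mu\ge1-\frac{(\theta-\theta')^2\|h\|^2}{8\sigma^2}.
\]
Write $\sqrt{dP_{\theta'}/dP_\theta}=\cos\alpha+\zeta\sin\alpha$ and apply Lemma 3. If $u_z(\theta)$ is the square root of the probability of outcome $z$, then the unit vector $u(\theta)$ is Lipschitz with constant $q\|h\|/\sigma$. So, almost everywhere, $\sum_zu_zu_z'=0$ and $4\sum_z(u_z')^2\le t\|h\|^2$.

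Let $\Delta_z(\theta)=\hat f(z)-f'(x_*)-\theta h(x_*)$. Integration by parts gives
\[
h(x_*)=\sum_z\int\Delta_z\,(u_z^2\gamma)'\,d\theta=\sum_z\int\Delta_zu_z\,(2u_z'-\theta u_z)\,\gamma\,d\theta .
\]
Apply the Cauchy--Schwarz inequality and average over $f'$:
\[
\E(\hat f-f_w(x_*))^2\ge\frac{h(x_*)^2}{1+t\|h\|^2}=\frac{\ip{a_t}{\Phi_*}^2}{\ip{a_t}{(I+t\Sigma)a_t}}=\ip{a_t}{\Phi_*}.
\]
By (5), this is the first claim.

The second claim is trivial if $n=m$. Otherwise $n\ge4\Gamma q^2$, and Lemma 2 gives $\E(\bar f_n-f_*)^2=L(n)\le\cE(t)\le\E(\hat f-f_*)^2$. Now apply (2) to both $\bar f_n$ and $\hat f$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $n=\min\{q^2,m\}$, $t=n/(B+\sigma^2)$ and $G=\|g_t\|$. Let $g$ equal $g_t$ where $|g_t|\le\sqrt m\,G$, and $0$ elsewhere. Output the estimate $\hat Z$ of Lemma 6 for $Z_i=g(X_i)Y_i$, $i\le m$. The error splits as
\[
(\hat Z-\bar Z)+\Big(\bar Z-\int gf_w\,d\mu\Big)+\int(g-g_t)f_w\,d\mu+\Big(\int g_tf_w\,d\mu-f_*\Big).
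\]
The first term has second moment at most $C_1^2(B+\sigma^2)G^2/q^2$. Given $w$, the second is a centred i.i.d.\ average, so its second moment is at most $(B+\sigma^2)G^2/m$. That of the third is at most $B(\int|g-g_t|\,d\mu)^2\le BG^2/m$. Each of these is $O(G^2/t)$, so by (5) the total is $O(\cE(t))$.

Conversely, Theorem 1, Lemma 2 and (2) show that every algorithm has error at least $\cE(4n/\sigma^2)$. Since $\cE(t/a)\le a\,\cE(t)$ for $a\ge1$, Lemma 2 shows that both bounds are $\Theta(L(n))$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Part (i) is contained in Lemma 4, whose notation we keep. Since $\rho_m\in[0,1]$, it suffices for (ii) to work along subsequences on which $\rho_m$ converges to some $\rho$. By (5), $\sigma^2\|g\|^2/m=\rho_m\cE_m$.

\emph{Upper bound.} Read the first $p=o(\sqrt m)$ data points and compute $\bar f_p$. By Lemma 4, it remains to estimate the average of $Z_i=g(X_i)(Y_i-\bar f_p(X_i))$ over $i>p$. Given the inputs, $Y_i-\bar f_p(X_i)$ is a centred Gaussian of variance $v_p(X_i)+\sigma^2\le B+\sigma^2$, where $B=\max_xk(x,x)$. So Lemma 6 applies. Fix $\beta>0$.

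If $\rho=0$, Lemma 4 allows us to take $G^2=o(m\cE_m)$. Then $\lceil\beta\sqrt n\rceil$ queries give mean squared error $o(\cE_m)$. As $\beta$ is arbitrary, $Q_\epsilon(m)=o(\sqrt m)$.

If $\rho>0$, we may take $G=\|g\|$ for large $m$. Obtain $\hat Z$ from Lemma 6 with $\lceil\beta\sqrt n\rceil$ queries, and put
\[
z_i=\frac{Z_i-\hat Z}{\sigma\|g\|},\qquad W=\sqrt n\,\bar z .
\]
Then $\E|W|^3\le C_2$, with $C_2$ independent of $m$.

We check the other conditions of Lemma 7. Write $Z_i/(\sigma\|g\|)=\zeta_i+e_i$ with $\zeta_i=g(X_i)\xi_i/\|g\|$. The $\zeta_i$ are i.i.d.\ with mean $0$ and variance $1$, and
\[
\E\zeta_i^4\le3\|g\|_\infty^2/\|g\|^2=o(m).\tag{10}
\]
Also $\E\,\overline{e^2}\le b_m/\sigma^2\to0$ and $\max_ie_i^2\le n\,\overline{e^2}$. It follows that $\hat Z/(\sigma\|g\|)\to0$, $\overline{z^2}\to1$ and $\max_i|z_i|/\sqrt n\to0$, all in probability. So for some $\delta_n\to0$, the last two conditions of Lemma 7 hold with probability tending to $1$.

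Run Lemma 7 on $z$. The event $|W|>R$ contributes at most $4\E[W^2;|W|>R]\le4C_2/R$ to the squared error. Hence
\[
\limsup\E(\hat W-W)^2\le\frac{\pi^2}{4c^2}+\frac{4C_2}R .
\]
Output $\hat f=\int g\bar f_p\,d\mu+\hat Z+\sigma\|g\|\hat W/\sqrt n$. Then $\hat f-\tilde f=\sigma\|g\|(\hat W-W)/\sqrt n$, so
\[
\limsup\frac{\E(\hat f-\bar f_m)^2}{L(m)}\le\rho\Big(\frac{\pi^2}{4c^2}+\frac{4C_2}R\Big).
\]
For any $c>\pi\sqrt\rho/(2\epsilon)$, this is below $\epsilon^2$ once $R$ is large. The algorithm makes $(c+\beta+o(1))\sqrt m$ queries, and $\beta$ is arbitrary. This proves the upper bound in (ii).

\emph{Lower bound.} Let $\rho>0$, and let $\hat f$ use at most $c\sqrt m$ queries. Put
\[
T=\frac1{\sqrt m}\sum_{i\le m}\zeta_i,\qquad \hat T=\frac{\hat f-\int gf_w\,d\mu}{\sqrt{\rho_m\cE_m}},\qquad\text{so that}\qquad
\hat T-T=\frac{\hat f-f^\circ}{\sqrt{\rho_m\cE_m}}.\tag{11}
\]
If $\hat f$ is $\epsilon$-accurate, Lemma 4 gives $\E(\hat T-T)^2\le\epsilon^2/\rho+o(1)$. For each $m$, fix a value of $w$ at which the conditional expectation is at most this average.

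Given $w$, the data are i.i.d.\ and $\hat T$ is a function of the measurement outcome. Moreover, $\zeta_i=g(X_i)(Y_i-f_w(X_i))/(\sigma\|g\|)$ is a function of $D_i$ whose law does not depend on $w$. By (10), Lemma 5 applies and gives $e(c)\le\epsilon^2/\rho$.

For $0<\beta<1$, choose $c_\beta$ so that $e(c)\ge(1-\beta)^2\pi^2/(4c^2)$ for all $c\ge c_\beta$. Suppose $Q_\epsilon(m)/\sqrt m\to c_0$ along a further subsequence. Applying the last paragraph to every $c>\max\{c_0,c_\beta\}$ gives
\[
\epsilon c_0\ge(1-\beta)\frac\pi2\sqrt\rho-\epsilon c_\beta .
\]
This also holds trivially for $\rho=0$, and $c_\beta$ is universal. Letting $\epsilon\to0$ and then $\beta\to0$ completes (ii).

\emph{Part (iii).} The hypothesis gives $\cE(at)/\cE(t)\to a^{-\rho}$ for each $a>0$. By Theorem 1 and (2), an $\epsilon$-accurate algorithm making $q$ queries has $\cE(4q^2/\sigma^2)\le(1+\epsilon^2)L(m)$. Hence $4Q_\epsilon(m)^2\ge((1+\epsilon^2)^{-1/\rho}-o(1))m$, and (ii) gives the matching order.

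Given $w$, the data are i.i.d., and $\bar f_m$ is symmetric in them. So a classical algorithm reading $n$ points may be assumed to read the first $n$. By (2), $R_\epsilon(m)=\min\{n:L(n)\le(1+\epsilon^2)L(m)\}$. Its asymptotic form follows from (i).

\emph{Part (iv).} By Lemma 4 and (11), the stated guarantee implies $\Pr(|\hat T-T|\le r)\ge2/3-o(1)$ for every $r>\epsilon/\sqrt\rho$. Fix $w$ at which the conditional probability is at least this average. Lemma 5 then gives $c\ge\pi/(6r)-\sqrt{2\pi}/4$, and $\sqrt{2\pi}/4<1$.

Classically, given all inputs and the first $n=\lfloor am\rfloor$ labels, $\bar f_m$ is Gaussian with variance $v_n-v_m$. By (i), $v_n/v_m\to a^{-\rho}$ in probability. The success probability is therefore at most $\epsilon(a^{-\rho}-1)^{-1/2}+o(1)$, which is below $2/3$ for small $a$.
\end{proof}

The next algorithm builds a preconditioner by repeatedly halving a regulariser, as in \cite{KLMMS}, and then applies iterative refinement. Quantum spectral approximation followed by preconditioned mean estimation was used for linear programming by Apers and Gribling \cite{AG}.

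\begin{proof}[Proof of Theorem 4]
Put $u_i=\Phi(X_i)/\sigma$, $b_i=Y_i/\sigma$, $A=I+\sum_iu_iu_i^T$ and $\bar\theta=A^{-1}\sum_iu_ib_i$. Then $\bar f_m(x)=\ip{\bar\theta}{\Phi(x)}$ and $v_m(x)=\ip{\Phi(x)}{A^{-1}\Phi(x)}$. Write $\|y\|_A^2=\ip y{Ay}$. It suffices to achieve
\[
(1-\epsilon/2)A\preceq\hat A\preceq(1+\epsilon/2)A,\qquad\|\hat\theta-\bar\theta\|_A\le\epsilon .
\]
By \cite{KO}, a sum $\sum_iz_i$ can be estimated to within $\delta(\sum_iz_i^2)^{1/2}$ using $\widetilde O(\sqrt m/\delta)$ queries. We amplify these estimates so that all of them succeed with probability at least $11/12$.

\emph{The matrix.} Let $A_j=2^jI+\sum_iu_iu_i^T$, and let $J\ge0$ be least with $2^J\ge mB/\sigma^2$. Suppose we hold a matrix $M$ with $A_j\preceq M\preceq6A_j$. For $j=J$ we can take $M=2^{J+1}I$.

With $W=M^{-1/2}$, we have $\sum_i(Wu_i)_a^2\le1$ for each coordinate $a$. So $z_i=(Wu_i)_a(Wu_i)_{a'}$ satisfies $\sum_iz_i^2\le1$. Estimate these sums for $a\le a'$ with $\delta=\epsilon/(12r)$. This gives a symmetric $\hat A_j$ with $\|W(\hat A_j-A_j)W\|\le\epsilon/12$, and hence $\pm(\hat A_j-A_j)\preceq(\epsilon/2)A_j$.

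Since $A_{j-1}\preceq A_j\preceq2A_{j-1}$, the matrix $2\hat A_j$ serves as $M$ at level $j-1$. We reach $\hat A=\hat A_0$ after $\widetilde O(r^3\sqrt m/\epsilon)$ queries.

\emph{The vector.} The vector $b$ is Gaussian with covariance $I+K_m/\sigma^2$. The residuals $b_i-\ip{u_i}{\bar\theta}$ form the vector $(I+K_m/\sigma^2)^{-1}b$, whose covariance is at most $I$. So with probability at least $11/12$, all residuals are at most $H=\sqrt{2\log(24m)}$ in absolute value. With probability at least $11/12$, we also have $\|\bar\theta\|_A^2\le\|b\|^2\le12m(1+B/\sigma^2)$.

Now let $W=(2\hat A)^{-1/2}$, so that $WAW\preceq I$. For a current iterate $\theta$,
\[
WA(\bar\theta-\theta)=\sum_iWu_i\,(b_i-\ip{u_i}\theta)-W\theta .
\]
In each coordinate, the list of summands has Euclidean norm at most $\max_i|b_i-\ip{u_i}\theta|\le H+\|\theta-\bar\theta\|_A$. Estimate each coordinate with $\delta=\epsilon/(8H\sqrt r)$, call the resulting vector $y$, and set $\theta'=\theta+2Wy$. Then
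\[
\theta'-\bar\theta=(I-\hat A^{-1}A)(\theta-\bar\theta)+2W\big(y-WA(\bar\theta-\theta)\big),
\]
and so
\[
\|\theta'-\bar\theta\|_A\le\epsilon\|\theta-\bar\theta\|_A+2\delta\sqrt r\,\big(H+\|\theta-\bar\theta\|_A\big)\le\tfrac12\|\theta-\bar\theta\|_A+\tfrac\epsilon4 .
\]
Starting from $\theta=0$, logarithmically many rounds give error at most $\epsilon$. They cost $\widetilde O(r^{3/2}\sqrt m/\epsilon)$ queries. The total failure probability is at most $1/4$.

All matrices involved have condition number $O(1+mB/\sigma^2)$, so polylogarithmically many bits of precision suffice. The estimator of \cite{KO} adds only polylogarithmic gate overhead per query, which gives the gate count.
\end{proof}

Corollary 4.1 is immediate for dot product and polynomial kernels. The RBF case is proved in the supplementary material.

\begin{proof}[Proof of Theorem 5]
(i) By (4), $K_m\succeq\eta_0I$ almost surely. Fix $\delta>0$. By separability, there is a set $A$ of positive measure on which $\eta\le\eta_0+\delta$ and whose image under $\Phi$ has diameter at most $\delta$. The probability that fewer than two of $m$ inputs lie in $A$ is exponentially small in $m$. If $X_i,X_j\in A$, then the difference of the $i$th and $j$th coordinate vectors has Rayleigh quotient
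\[
\tfrac12\big(\eta(X_i)+\eta(X_j)+\|\Phi(X_i)-\Phi(X_j)\|^2\big)\le\eta_0+\delta+\delta^2/2 .
\]
The first Borel--Cantelli lemma, which needs no relation between different values of $m$, shows that the smallest eigenvalue tends to $\eta_0$.

By (4), the largest eigenvalue of $K_m$ is at least $\|\sum_i\Phi(X_i)\Phi(X_i)^T\|$. This is at least $\sum_i\min\{\ip a{\Phi(X_i)}^2,M\}$ for any unit vector $a$ and any $M>0$. By Hoeffding's inequality and Borel--Cantelli, this sum divided by $m$ converges almost surely to its mean. Take the supremum over integers $M$ and over a sequence of vectors $a$ approaching the supremum that defines $\lambda_1$. This proves (i).

(ii) Suppose the diagonal is integrable. The strong law of large numbers in the separable space of Hilbert--Schmidt operators gives $m^{-1}\sum_i\Phi(X_i)\Phi(X_i)^T\to\Sigma$, and $\|\Sigma\|=\lambda_1$. Since $\eta$ is integrable, $\max_{i\le m}\eta(X_i)=o(m)$ almost surely. By (4), the largest eigenvalue of $K_m$ is $(\lambda_1+o(1))m$.

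If the diagonal is not integrable, the second Borel--Cantelli lemma gives $\limsup k(X_m,X_m)/m=\infty$. The largest eigenvalue is at least $k(X_m,X_m)$. In both cases, (i) supplies the limit of the smallest eigenvalue.
\end{proof}

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}
\section{Proof of Corollary 4.1 for the RBF Kernel}

Let $k(x,x')=e^{-|x-x'|^2/(2l^2)}$, and suppose all points lie in a ball of radius $R$ about the origin. The truncated kernel
\[
\tilde k(x,x')=e^{-(|x|^2+|x'|^2)/(2l^2)}\sum_{j\le N}\frac{(x\cdot x')^j}{j!\,l^{2j}}
\]
has $r=\binom{N+d}{d}$ explicit features, each a monomial times a Gaussian, and its diagonal is at most $1$. If $N\ge2eR^2/l^2$, then $|k-\tilde k|\le\sum_{j>N}(eR^2/(jl^2))^j\le\tau:=2^{-N}$.

The two Gram matrices then differ by at most $m\tau$ in Frobenius norm. Their regularised inverses differ by at most $m\tau/\sigma^4$ in operator norm. Uniformly over the ball, the posterior means therefore differ by $O(m^{3/2}\tau\|\mathbf y\|)$ and the posterior variances by $O(m^2\tau)$. By Pinsker's inequality, the Gaussian laws of the labels under the two kernels are within $O(m\tau)$ in total variation.

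We have $\|\mathbf y\|=O(\sqrt m)$ with probability $0.99$. Also $v_m(x)\ge\sigma^2/(m+\sigma^2)$. This follows from $v_m(x)=\ip{\Phi(x)}{A^{-1}\Phi(x)}$ for the exact RBF features, which are unit vectors, and from $\|A\|\le1+m/\sigma^2$.

Choose $N=O(R^2+\log(m/\epsilon))$ so that $\tau$ is a sufficiently small multiple of $\epsilon/m^3$. Run the algorithm of Theorem 4 for $\tilde k$ with accuracy $\epsilon/2$. Its output meets both guarantees for $k$ with probability at least $3/4-0.02>2/3$. For fixed $d$ and polylogarithmic $R$, the rank $r$ is polylogarithmic in $m/\epsilon$, which gives the stated cost. \qed

\end{document}
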